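\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand\BB{\mathbb B}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\geh{\mathfrak g}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ot{\otimes}
\newcommand\veps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\et[1]{\tilde e_{#1}}
\newcommand\ft[1]{\tilde f_{#1}}
\newcommand\Pcl{P_{cl}}
\newcommand\Pl[1]{(P_{cl}^+)_{#1}}
\newcommand\PP{\mathcal P}
\newcommand\pb{\mathbf p}
\newcommand\qb{\mathbf q}
\newcommand\gb{\mathbf g}
\newcommand\bb{\mathbf b}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{The Tensor Product Theorem for Arbitrary Perfect Crystals}
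\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okado, Schilling and Shimozono realized a tensor product of highest weight
crystals of a quantum affine algebra by semi-infinite paths in a tensor product
of perfect crystals. They made assumptions on coherent families, on
combinatorial $R$-matrices and on the rank. We prove their theorem for
arbitrary perfect crystals in every affine type, with none of these
assumptions, and show that their reference paths are essentially the only ones
for which such a theorem can hold. The main step is to show that the
automorphism associated with any perfect crystal is a Dynkin diagram
automorphism, and that it describes the combinatorial $R$-matrix on minimal
elements. In particular a conjecture of Kang and Kashiwara holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\geh$ be an affine Lie algebra and $B$ a perfect crystal of level $l$ for
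$U'_q(\geh)$. The path realization of \cite{KMN} identifies each highest weight
crystal $B(\la)$ of level $l$ with a set of semi-infinite words in $B$. Okado,
Schilling and Shimozono \cite{OSS} extended it to several perfect crystals
$B_1,\dots,B_m$ of levels $l_1\ge\dots\ge l_m>l_{m+1}=0$. For dominant weights
$\la_i$ of level $l_i-l_{i+1}$ they wrote down a reference path
$\pb^{(\la_1,\dots,\la_m)}$ and proved an isomorphism of $P$-weighted crystals
\begin{equation}\label{eq:main}
\PP(\pb^{(\la_1,\dots,\la_m)},B_1\ot\cdots\ot B_m)\simeq
B(\la_1)\ot\cdots\ot B(\la_m).
\end{equation}
Their theorem \cite[Theorem 4.13]{OSS} requires that $\geh$ have rank greater
than $2$ and that the following two assumptions hold.
\begin{itemize}
\item[(A1)] Each $B_i$ is a member of a coherent family whose associated
automorphisms are restrictions of a single linear map $\sigma_i$.
\item[(A2)] For $i<j$, the map $\sigma_i$ is a Dynkin diagram automorphism
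which acts on $B_j$, and the combinatorial $R$-matrix sends a minimal element
$b_i\ot b_j$ to an element with first factor $\sigma_ib_j$.
\end{itemize}

Our aim is to remove all three hypotheses. We prove \eqref{eq:main} for
arbitrary perfect crystals in every affine type (Theorem \ref{th:main}).
Coherent families turn out to be unnecessary, and (A2) turns out to be always
true (Theorems \ref{th:sigma} and \ref{th:A2}). This also proves the conjecture
of Kang and Kashiwara \cite{KK} recorded as \cite[Conjecture 2.10]{OSS}
(Corollary \ref{cor:KK}).

We obtain two further results. First, the list of reference paths is complete:
if a reference path does not eventually agree with some
$\pb^{(\la_1,\dots,\la_m)}$, then the energy on its set of paths is unbounded
below (Theorem \ref{th:converse}). Second, the last factor need not be perfect.
If $B$ is perfect and $C$ is any finite crystal with $0<\lev C\le\lev B$, then
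\begin{equation}\label{eq:red}
\PP(\pb,B\ot C)\simeq B(\la)\ot\PP(\qb,C)
\end{equation}
for every reference path $\qb$ in $C$ and every dominant $\la$ of level
$\lev B-\lev C$ (Theorem \ref{th:red}). Here $\pb$ is computed from $\la$ and
$\qb$ by the combinatorial $R$-matrix. For general $C$ we do not reduce this
computation to a diagram automorphism, and we do not treat a non-perfect factor
whose level exceeds that of a perfect one.

Isomorphisms of the form \eqref{eq:red} were proposed in \cite{HKKOT} and
proved there for two families of examples, following work on $A^{(1)}_1$ in
\cite{HKMW}. For perfect Kirillov--Reshetikhin (KR) crystals, \eqref{eq:main}
was conjectured in \cite{HKOTT}. Our theorem proves this whenever the crystals
involved exist and are perfect. The assumptions were verified in
\cite[Examples 4.4 and 4.5]{OSS} for the families of \cite{KKM} and, by a
theorem of Schilling and Shimozono, for the KR crystals of type $A^{(1)}_n$.
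The closest later result that we know is due to Naoi \cite{N}, building on
\cite{ST}. He identifies $u_{l_1\La_0}\ot B_1\ot\cdots\ot B_m$, with its
grading, with a union of Demazure crystals. This is a finite version of
\eqref{eq:main} for perfect KR crystals of nonexceptional type and for weights
$\la_i$ that are multiples of special fundamental weights. In contrast with
these works, we use no combinatorial model of the $B_i$ and do not assume that
they are KR crystals.

As in \cite{HKKOT}, we compare highest weight paths with level restricted
paths. Moving a minimal element of a perfect crystal through a restricted path
by the $R$-matrix defines a permutation $T$ of the restricted paths. The
Yang--Baxter equation shows that $T$ changes the local energy only by a
coboundary, which gives \eqref{eq:red}. To compute $T$ we let it act on
Littelmann paths of level zero, which form finite crystals by the work of Naito
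and Sagaki \cite{NS1,NS2}. Among closed restricted Littelmann paths, the
billiard trajectories in the fundamental alcove are characterized by their
energy. So $T$ permutes them, and this forces it to be a symmetry of the
alcove. Our construction of billiard paths adapts Littelmann's proof of the PRV
conjecture \cite{L1}. The relation between energy and the $\delta$-component of
a Littelmann path goes back to \cite{NS2}.

Section \ref{sec:crystals} fixes notation and states the results that we quote.
Restricted and semi-infinite paths are the subject of section \ref{sec:paths}.
In section \ref{sec:T} we study $T$ and prove (A2). The tensor product theorem
and its converse are proved in section \ref{sec:main}. Appendix \ref{app}
extends the decomposition theorem for sets of paths to all ranks.

\section{Crystals}\label{sec:crystals}

\subsection{Notation}
We follow \cite{Kac} for the index set $I$, the elements
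$\alpha_i,h_i,\La_i,\delta,d$, the labels $a_i,a_i^\vee$ and the invariant form
$(\,|\,)$. Thus $a_0^\vee=1$, $\langle d,\alpha_i\rangle=\delta_{i0}$,
$\langle d,\La_i\rangle=0$, and $(\delta|\la)$ is the level of $\la$. Let
$P=\bigoplus_i\Z\La_i\oplus\Z a_0^{-1}\delta$, and identify the classical
weight lattice $\Pcl$ with $\bigoplus_i\Z\La_i$. Let $\Pcl^0$ be its level zero
part and $\Pl l$ the set of its dominant elements of level $l$. We write
$\la\le\mu$ if $\mu-\la$ is dominant, and keep the symbol $\alpha_i$ for the
image of $\alpha_i$ in $\Pcl$.

Let $W$ be the Weyl group and $W_0=\langle s_i\mid i\ne0\rangle$. An element of
$\Pcl^0$ is called $W_0$-dominant if it is nonnegative on $h_i$ for $i\ne0$.
For $l>0$, $W$ acts on the level $l$ hyperplane of $\Pcl\ot\R$, with origin
$l\La_0$, as $W_0\ltimes\Gamma_l$. Here $\Gamma_l=l\Gamma_1$ has finite index
in $\Pcl^0$. The dominant points form an alcove $A_l$, and $[\nu]$ denotes the
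point of $A_l$ in the orbit $W\nu$. Let $\Sigma$ be the group of those Dynkin
diagram automorphisms which act on $\Pcl^0$ as an element of $W_0$. An element
$\tau\in\Sigma$ is determined by $\tau(0)$.

The highest weight element of $B(\la)$ is $u_\la$. We put
$\veps(b)=\sum_i\veps_i(b)\La_i$ and $\vphi(b)=\sum_i\vphi_i(b)\La_i$. On
$b\ot b'$, the operator $\et i$ acts on the left factor if and only if
$\vphi_i(b)\ge\veps_i(b')$, and $\ft i$ does so if and only if
$\vphi_i(b)>\veps_i(b')$.

\subsection{Finite crystals and perfect crystals}
A \emph{finite crystal} is the crystal $C$ of a crystal base of a
finite-dimensional integrable $U'_q(\geh)$-module which is simple in the sense
of \cite{AK}. That is, for some $W_0$-dominant $\zeta$, all weights lie in the
convex hull of $W\zeta$, all extremal elements have weights in $W\zeta$, and
exactly one element $u(C)$ has weight $\zeta$. The third condition in
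\cite[Definition 2.5]{OSS} is not imposed. Pseudobases may be allowed, since
signs play no role below.

Finite crystals are connected and closed under tensor products \cite{AK}, and
the underlying modules are irreducible \cite[\S4]{K}. There is at most one
isomorphism between two finite crystals, since it must preserve $u(C)$.

The level $\lev C$ is the least level of $\veps(c)$ for $c\in C$. Elements
attaining it are \emph{minimal}. A finite crystal $B$ of level $l>0$ is
\emph{perfect} if $\veps$ and $\vphi$ map its minimal elements bijectively onto
$\Pl l$. The permutation $\sigma=\veps\circ\vphi^{-1}$ of $\Pl l$ is its
\emph{associated automorphism}.

For finite crystals $C,C'$ the universal $R$-matrix gives an isomorphism
$R:C\ot C'\to C'\ot C$ and an energy function $H:C\ot C'\to\Z$; see
\cite[\S4]{KMN} and \cite[\S\S2.3, 3.1]{OSS}. They are characterized by
$H(u(C)\ot u(C'))=0$ and the requirement that
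\begin{equation}\label{eq:affR}
z^ac\ot z^{a'}c'\mapsto
z^{a'+H(c\ot c')}\tilde c'\ot z^{a-H(c\ot c')}\tilde c,
\qquad R(c\ot c')=\tilde c'\ot\tilde c,
\end{equation}
commute with the Kashiwara operators, where $\et0$ also multiplies by $z$. By
connectedness, the maps \eqref{eq:affR} satisfy the Yang--Baxter equation. For
the same reason, when $C$ and $C'$ are tensor products, $R$ is the composite of
the $R$-matrices of the factors and $H$ is the sum of their energies.

If $C=C'$, then $R$ is the identity. In that case $H$ increases by $1$ when
$\et0$ acts on the left factor, decreases by $1$ when it acts on the right
factor, and is unchanged by the other $\et i$.

\subsection{Dynkin diagram automorphisms}
For KR crystals of nonexceptional type the next lemma is in \cite{ST}.

\begin{lemma}\label{lem:tau}
For a finite crystal $C$ and $\tau\in\Sigma$ there is a unique bijection
$\tau:C\to C$ with $\tau\et i=\et{\tau(i)}\tau$ and
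$\tau\ft i=\ft{\tau(i)}\tau$ for all $i$. These bijections are compatible with
tensor products and isomorphisms.
\end{lemma}

\begin{proof}
Uniqueness, and with it compatibility, holds because $C$ has no nontrivial
automorphism. Let $V$ be the module of $C$, and let $V^\tau$ be its twist by
$\tau$. Since $V$ is irreducible and has a one-dimensional weight space, it
remains irreducible over an algebraically closed field. Over such a field, by
\cite[\S9]{K}, $V$ is a quotient of a tensor product
$M=\bigotimes_pW(\varpi_{i_p})_{x_p}$ of fundamental modules which is generated
by its one-dimensional dominant extremal weight space. So $V$ is the only
irreducible quotient of $M$.

By its construction in \cite[\S5]{K}, $W(\varpi_i)$ is the universal integrable
module with vectors $u_\eta$ of weight $\eta\in W\varpi_i\subset\Pcl^0$ such
that
\[
e_ju_\eta=0,\quad f_ju_{s_j\eta}=0,\quad f_j^{(n)}u_\eta=u_{s_j\eta}
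\qquad\text{whenever }n=\langle h_j,\eta\rangle\ge0.
\]
Since $\tau$ preserves $W\varpi_i$, we get
$W(\varpi_i)^\tau\simeq W(\varpi_i)$. Twisting moves the spectral parameter
from the node $0$ to a node $j$ with $a_j=a_0$. Rescaling the weight spaces by
a character of $\Pcl^0$ moves it back. Hence $M^\tau\simeq M$ and
$V^\tau\simeq V$, and the latter isomorphism descends to the original field.

Normalize it to match given extremal vectors of the two crystal bases. By
connectedness and Nakayama's lemma, each crystal lattice is generated from this
vector by Kashiwara operators. So the lattices and the crystals correspond.
\end{proof}

\subsection{Littelmann paths}
We identify a tensor product of $n$ paths with their concatenation,
parametrized by $[0,n]$. For $\zeta\in\Pcl^0$ let $\BB(\zeta)$ be the crystal
of paths in $\Pcl\ot\R$ generated by the straight path $\pi_\zeta(t)=t\zeta$
under the root operators of \cite{L2}. It depends only on $W\zeta$, and
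$\veps_i(c)=-\min_t\langle h_i,c(t)\rangle$ for $c\in\BB(\zeta)$. We quote
three results.
\begin{itemize}
\item[(L1)] \cite{L2} Root operators turn a straight path in $P\ot\R$ with
integral endpoint into Lakshmibai--Seshadri paths. At each break point of such
a path, the outgoing direction is obtained from the incoming one by a sequence
of reflections $\eta\mapsto s_\beta\eta$, with $\beta$ a positive real root and
$\langle\beta^\vee,\eta\rangle<0$.
\item[(L2)] \cite{L2} If $\mu$ is dominant, $c$ lies in a tensor product of
crystals $\BB(\zeta)$, and $\veps(c)\le\mu$, then the component of $u_\mu\ot c$
is isomorphic to $B(\mu+\wt c)$.
\item[(L3)] \cite{NS1,NS2} If $\zeta=\sum m_i\varpi_i$ is $W_0$-dominant, then
$\BB(\zeta)$ is the crystal of $\bigotimes_iW(\varpi_i)^{\ot m_i}$. In
particular it is a finite crystal, and
$\BB(\zeta_1+\zeta_2)\simeq\BB(\zeta_1)\ot\BB(\zeta_2)$ for $W_0$-dominant
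$\zeta_1,\zeta_2$.
\end{itemize}
Littelmann states (L2) for paths in $P\ot\R$. It passes to $\Pcl$ because a map
on $B(\mu+\wt c)$ that commutes with the Kashiwara operators is injective. The
action of $\Sigma$ on $\BB(\zeta)$ is the pointwise one.

\begin{example}\label{ex:theta}
The images in $\Pcl^0$ of the real roots of minimal length form one
$W_0$-orbit. Let $\theta$ be its $W_0$-dominant element. This orbit generates
$\sum_i\Z\alpha_i\subset\Pcl^0$. For $\alpha\in W_0\theta$ we have
$|\langle h_i,\alpha\rangle|\le1$ unless $\alpha=\pm\alpha_i$. Hence
$\BB(\theta)$ consists of the paths $\pi_\alpha$ with $\alpha\in W_0\theta$ and
the paths $y_i=\ft i\pi_{\alpha_i}$ with $\alpha_i$ of minimal length. The path
$y_i$ goes from $0$ to $-\alpha_i/2$ and back, and
$\veps(y_i)=\vphi(y_i)=\La_i$. In type $A^{(2)}_{2n}$ only $y_0$ occurs.
\end{example}

Let $c=c_1\ot\cdots\ot c_n\in\BB(\zeta)^{\ot n}$. Choose a word in the root
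operators taking $\pi_\zeta^{\ot n}$ to $c$. Apply it to the path
$t\mapsto t\hat\zeta$, $0\le t\le n$, where $\hat\zeta\in P$ lifts $\zeta$. We
call the resulting path $\hat c$ in $P\ot\R$ a \emph{lift} of $c$, and put
$\Delta_t(c)=\hat c'(t+)-\hat c'(t-)$ for $0<t<n$. By (L1), $\Delta_t(c)$ is a
sum of positive roots.

\begin{lemma}\label{lem:lift}
The lift is unique up to adding a linear function of $t$ times $\delta$, and
\begin{equation}\label{eq:HLS}
H(c_j\ot c_{j+1})=\langle d,\,2\hat c(j)-\hat c(j-1)-\hat c(j+1)\rangle.
\end{equation}
The element $\Delta_t(c)$ can be computed in any block of consecutive factors
that contains $t$ in its interior. It is equivariant under $\Sigma$ and
invariant under time reversal.
\end{lemma}

\begin{proof}
Root operators commute with adding $F(t)\delta$. If $\hat c$ and
$\hat c+F\delta$ are obtained from the same $\hat\zeta$, then both paths
$t\hat\zeta\pm F(t)\delta$ arise from $t\hat\zeta$ by root operators. By (L1),
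$F$ is convex and concave, hence linear.

A word in the root operators acts on each block by root operators, so lifts
restrict to lifts. The group $\Sigma$ permutes the root operators, and time
reversal exchanges $\et i$ with $\ft i$. Finally, both sides of \eqref{eq:HLS}
vanish on $\pi_\zeta\ot\pi_\zeta$ and change in the same way under each
$\et i$.
\end{proof}

\section{Paths}\label{sec:paths}

\subsection{Restricted paths}
Fix $l>0$. A \emph{step} of level $l$ in a finite crystal $C$ is a pair
$x=(\mu,c)$ with $\mu\in\Pl l$, $c\in C$ and $\veps(c)\le\mu$. We write
$x:\mu\to\mu'$, where $\mu'=\mu+\wt c$, and denote the set of steps by
$S_l(C)$. A step in $C\ot C'$ is the same thing as a \emph{walk} $xx'$, in
which $x'=(\mu',c')$ starts where $x$ ends. We put $H(x\ot x')=H(c\ot c')$.
Isomorphisms of finite crystals, in particular $R$, act on steps and preserve
both of their ends.

A walk in crystals $\BB(\zeta)$ is a curve $\eta(t)=\mu+c(t)$ that stays in
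$A_l$.

\begin{lemma}\label{lem:billiard}
Let $\nu\in\Pcl$ have level $l$.
\begin{itemize}
\item[(1)] For $\zeta\in\Pcl^0$, the curve $t\mapsto[\nu+t\zeta]$,
$0\le t\le1$, is a step $g(\nu,\zeta)\in S_l(\BB(\zeta))$.
\item[(2)] For $W_0$-dominant $\zeta_1,\zeta_2$, the isomorphism of {\rm(L3)}
sends $g(\nu,\zeta_1+\zeta_2)$ to the walk
$g(\nu,\zeta_1)g(\nu+\zeta_1,\zeta_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
After applying an element of $W$, we may assume that $\nu$ is dominant and that
the $\zeta_j$ lie in some common closed Weyl chamber. Let $\eta$ be the curve
that starts at $\nu$ and follows $\pi_{\zeta_1}\ot\cdots\ot\pi_{\zeta_n}$. For
each positive real root $\beta$ the function $\langle\beta^\vee,\eta(t)\rangle$
is monotone and starts at a nonnegative value. So it has the following
property:
\begin{itemize}
\item[$(*)$] once it is negative, it is nonincreasing.
\end{itemize}
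Suppose that a curve satisfies $(*)$ for all $\beta$, and that $h_i$ is
negative at its endpoint. Apply $\et i$ as often as possible to $u_\nu$
tensored with the path. The effect is to reflect by $s_i$ the terminal part of
the curve on which $h_i<0$. Since $s_i$ permutes the positive real roots other
than $\alpha_i$, the new curve again satisfies $(*)$.

After finitely many such reflections the endpoint is dominant. Then the whole
curve is dominant by $(*)$, so it equals $[\eta(t)]$. This proves (1).

The operators used depend only on $\nu$ and the endpoint. The isomorphism of
(L3) sends $\pi_{\zeta_1+\zeta_2}$ to $\pi_{\zeta_1}\ot\pi_{\zeta_2}$, because
an extremal weight has multiplicity one. This proves (2).
\end{proof}

We call $g(\nu,\zeta)$ a \emph{billiard step}. It depends on $\nu$ only modulo
$\Gamma_l$, and $g(w\nu,w\zeta)=g(\nu,\zeta)$ for $w\in W$. Any two weights
$\mu,\mu'\in\Pl l$ are joined by the step $g(\mu,\mu'-\mu)$.

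\begin{lemma}\label{lem:tight}
\mbox{}
\begin{itemize}
\item[(1)] Two weights in $\Pl l$ that are congruent modulo $\sum_i\Z\alpha_i$
are joined by a walk in $\BB(\theta)$.
\item[(2)] For $\nu\in\Pl l$ there are $n\ge1$ and $v\in\BB(\theta)^{\ot n}$
with $\veps(v)=\vphi(v)=\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), write the difference as a sum of elements of $W_0\theta$ and use the
corresponding billiard steps.

For (2), choose $n$ with $n\theta\in\Gamma_l$, and let $v$ be the closed walk
$[\nu+t\theta]$, $0\le t\le n$. It suffices to show that $v$ touches every wall
of $A_l$. If it missed the $i$-th wall, then the whole ray $\nu+\R_{\ge0}\theta$
would be folded into $A_l$ by the finite group
$\langle s_j\mid j\ne i\rangle$. This is impossible, as the ray is unbounded.
\end{proof}

For a walk $\eta=\mu+c$ of length $n$ in $\BB(\zeta)$, put
\[
\kappa_t=(\eta(t)\,|\,\Delta_t(c))\ge0\qquad(0<t<n).
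\]
With $\hat\eta=\mu+\hat c$, this is the jump at $t$ of the derivative of
$\frac12(\hat\eta|\hat\eta)$. For a closed walk $x_1\cdots x_n$, let
$\kappa(x_1\cdots x_n)$ be the sum of $\kappa_t$ over $0<t\le n$, computed in
the walk $x_1\cdots x_nx_1$. It is invariant under $\Sigma$.

\begin{lemma}\label{lem:kappa}
\mbox{}
\begin{itemize}
\item[(1)] If $\kappa_t=0$, then the two directions of $\eta$ at $t$ are
conjugate under the stabilizer of $\eta(t)$ in $W$.
\item[(2)] All $\kappa_t$ vanish if and only if $\eta(t)=[\nu+t\zeta]$ for some
$\nu\in\Pcl$.
\item[(3)] For a closed walk, with $x_{n+1}=x_1$,
\[
-\frac l{a_0}\sum_{j=1}^nH(x_j\ot x_{j+1})
=n(\zeta|\zeta)+\kappa(x_1\cdots x_n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\kappa_t=0$, then all the roots $\beta$ in (L1) are orthogonal to the
dominant weight $\eta(t)$. This gives (1). The ``only if'' part of (2) follows
by unfolding $\eta$ at its successive break points.

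For the ``if'' part, recall that $\eta$ is obtained from a straight line by
reflecting terminal parts in walls. The same operators reflect the same parts
of $\hat\eta$, and this does not change $(\hat\eta|\hat\eta)$. So this function
is a polynomial in $t$, and its derivative has no jumps.

For (3), Lemma \ref{lem:lift} shows that
$\hat\eta'(t+n)-\hat\eta'(t)=a\delta$ for $0<t<1$, with $a$ constant. By
\eqref{eq:HLS} the sum of the energies is $-a_0a$. Since
$\hat\eta(t+n)-\hat\eta(t)\in\R\delta$, the function $(\hat\eta|\hat\eta')$
increases by $la$ between $t$ and $t+n$. On the other hand its derivative is
$(\zeta|\zeta)$ away from the break points, and its jumps are the $\kappa_t$.
\end{proof}

\subsection{Set of paths $\PP(\pb,C)$}
We begin with a consequence of the tensor product rule. By a \emph{move} we
mean a power of one Kashiwara operator.

\begin{lemma}\label{lem:shield}
Let $\vphi(y)=\veps(v_r)$ and $\vphi(v_{j+1})=\veps(v_j)$ for $1\le j<r$, and
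let $c$ be arbitrary. Apply at most $r$ moves to
$y\ot v_r\ot\cdots\ot v_1\ot c$. Assume that $y$ is a highest weight element,
or that only operators $\ft i$ are used. Then the result is $0$ or has first
factor $y$. Neither its vanishing nor its other factors depend on $y$.
\end{lemma}

\begin{proof}
For $r=1$ we have $\vphi_i(y)\le\veps_i(v_1\ot c)$. So powers of $\ft i$ act on
$v_1\ot c$. If $y$ is a highest weight element, then powers of $\et i$ act on
$v_1\ot c$ until its $\veps_i$ reaches $\veps_i(v_1)$, and then give $0$. In
general, apply this to the $j$-th move with $y\ot v_r\ot\cdots\ot v_{j+1}$ in
place of $y$.
\end{proof}

Let $C$ be a finite crystal of positive level. For a sequence
$p=\cdots\ot p(2)\ot p(1)$ in $C$ we write
\[
p[j]=\cdots\ot p(j+2)\ot p(j+1),\qquad H_j(p)=H(p(j+1)\ot p(j)).
\]
A \emph{reference path} is a sequence $\pb$ of minimal elements with
$\vphi(\pb(j+1))=\veps(\pb(j))$. The set $\PP(\pb,C)$ consists of the sequences
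that agree with $\pb$ for large $j$. The Kashiwara operators act on $p$ as on
$u_{\veps(\pb(L))}\ot p(L)\ot\cdots\ot p(1)$ for large $L$. Put
\[
E(p)=\sum_{j\ge1}j\,(H_j(p)-H_j(\pb)),\qquad
\wt p=\vphi(\pb(1))+\sum_{j\ge1}(\wt p(j)-\wt\pb(j)).
\]
Then $E(\et ip)=E(p)-\delta_{i0}$, and $\wt p-a_0^{-1}E(p)\delta$ is the
$P$-weight of $p$.

\begin{prop}\label{prop:paths}
\mbox{}
\begin{itemize}
\item[(1)] A path $p\in\PP(\pb,C)$ is a highest weight element if and only if
it is a reference path. In that case $\wt p=\vphi(p(1))$.
\item[(2)] No infinite sequence of operators $\et i$ can be applied to a path.
\item[(3)] $\PP(\pb,C)$ is a direct sum of crystals $B(\La)$ with $\La\in P$
dominant.
\end{itemize}
\end{prop}

For rank greater than $2$ this is in \cite[\S3.2]{HKKOT}. Appendix \ref{app}
contains a proof under our hypotheses.

\section{The associated automorphism}\label{sec:T}

In this section $B$ is a perfect crystal of level $l$ with associated
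automorphism $\sigma$. For $\mu\in\Pl l$ let $b_\mu$ be the element with
$\vphi(b_\mu)=\mu$, so that $\veps(b_\mu)=\sigma\mu$.

\subsection{The permutation $T$}
Let $x=(\mu,c):\mu\to\mu'$ be a step of level $l$ in a finite crystal $C$. The
element $b_\mu\ot c$ has $\veps=\sigma\mu$ and $\vphi=\mu'$. The second factor
$b$ of its image under $R$ satisfies $\vphi(b)\le\mu'$, so $b=b_{\mu'}$. We
define $Tx$ and $\chi(x)$ by
\[
R(b_\mu\ot c)=\tilde c\ot b_{\mu'},\qquad Tx=(\sigma\mu,\tilde c),\qquad
\chi(x)=H(b_\mu\ot c).
\]
Comparing $\veps$ and weights shows that $Tx$ is a step
$\sigma\mu\to\sigma\mu'$. The map $T$ is injective, so it permutes $S_l(C)$. It
commutes with isomorphisms of finite crystals, and $T(xx')=(Tx)(Tx')$.

\begin{lemma}\label{lem:YB}
Let $xx'$ be a walk with $x\in S_l(C)$ and $x'\in S_l(C')$, and write
$R(xx')=\tilde x'\tilde x$. Then
\begin{equation}\label{eq:YB}
H(Tx\ot Tx')-H(x\ot x')=\chi(x)-\chi(\tilde x).
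\end{equation}
In particular $T$ preserves $\kappa$ on closed walks in $\BB(\zeta)$.
\end{lemma}

\begin{proof}
Apply both sides of the Yang--Baxter equation for \eqref{eq:affR} to
$b_\mu\ot c\ot c'$. The exponent of $z$ in the middle factor is
$\chi(\tilde x)-H(x\ot x')$ on one side and $\chi(x)-H(Tx\ot Tx')$ on the
other. If $C=C'$, then $\tilde x=x'$, so the right hand side of \eqref{eq:YB}
sums to zero around a closed walk. Now use Lemma \ref{lem:kappa} (3).
\end{proof}

The next lemma takes the place of \cite[Lemma 4.7]{OSS}.

\begin{lemma}\label{lem:gamma}
There is a function $\gamma:\Pl l\to\mathbb Q$, of mean zero on each
$\sigma$-orbit, with the following property. For each finite crystal $C$ there
is a constant $\chi_C$ such that
\[
\chi(x)=\chi_C+\gamma(\mu')-\gamma(\mu)
\qquad\text{for all }x:\mu\to\mu'\text{ in }S_l(C).
\]
\end{lemma}

\begin{proof}
Let $\bar\chi(x)$ be the mean of $\chi$ over the $T$-orbit of $x$. Averaging
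\eqref{eq:YB} gives $\bar\chi(x)=\bar\chi(\tilde x)$. Taking $C'=C$, we see
that consecutive steps in $C$ have the same $\bar\chi$.

Given arbitrary $x,x'\in S_l(C)$, choose a billiard step $g$ such that $xgx'$
is a walk, and write $R(xg)=\tilde g\tilde x$. Then $\tilde x$ and $x'$ are
consecutive, so $\bar\chi(x)=\bar\chi(\tilde x)=\bar\chi(x')$. Thus $\bar\chi$
is a constant $\chi_C$ on $S_l(C)$.

The steps in $B$ are $\bb_\mu=(\sigma\mu,b_\mu):\sigma\mu\to\mu$, and
$T\bb_\mu=\bb_{\sigma\mu}$. So there is a unique $\gamma$ of mean zero on each
orbit with
\[
\chi(\bb_\mu)=\chi_B+\gamma(\mu)-\gamma(\sigma\mu).
\]
For $x:\mu\to\mu'$ we have $R(\bb_\mu x)=(Tx)\bb_{\mu'}$, and \eqref{eq:YB}
becomes
\[
\chi(Tx)-\chi(x)=\chi(\bb_\mu)-\chi(\bb_{\mu'}).
\]
Hence $\chi(x)-\gamma(\mu')+\gamma(\mu)$ is $T$-invariant. It therefore equals
its mean, which is $\chi_C$.
\end{proof}

\subsection{Computation of $\sigma$}

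\begin{theorem}\label{th:sigma}
There is a unique $\tau\in\Sigma$ whose restriction to $\Pl l$ is $\sigma$.
Moreover $Tx=\tau x$ for every billiard step $x$ in $\BB(\theta)$.
\end{theorem}

\begin{proof}
Choose $\zeta\in\Gamma_l$ so deep in the dominant chamber that every class of
$\Pcl^0/\Gamma_l$ contains a $W_0$-dominant $\zeta_1$ for which
$\zeta_2=\zeta-\zeta_1-\theta$ is also $W_0$-dominant. The step
$x=g(l\La_0,\zeta)$ is closed, and $\kappa(x)=0$ by Lemma \ref{lem:kappa} (2).
By Lemma \ref{lem:YB}, $\kappa(Tx)=0$. So $Tx=g(l\La_0+\xi,\zeta)$ for some
$\xi\in\Pcl^0$.

Split $x$ and $Tx$ by the isomorphism
$\BB(\zeta)\simeq\BB(\zeta_1)\ot\BB(\theta)\ot\BB(\zeta_2)$, using Lemma
\ref{lem:billiard} (2), and compare the middle steps. As $\zeta_1$ runs over
all classes, we obtain
\begin{equation}\label{eq:shift}
Tg(\nu,\theta)=g(\nu+\xi,\theta),\qquad \sigma[\nu]=[\nu+\xi]
\end{equation}
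for every $\nu\in\Pcl$ of level $l$. For $w\in W_0$ it follows that
\[
[l\La_0+\xi-w\xi]=\sigma[l\La_0-w\xi]=\sigma[l\La_0-\xi]=l\La_0,
\]
so $\xi-w\xi\in\Gamma_l$. Hence translation by $\xi$ normalizes
$W_0\ltimes\Gamma_l$ and permutes the alcoves. Composing it with an element of
$W$, we get an isometry $\tau$ of $A_l$ with linear part in $W_0$. It satisfies
$\tau[\nu]=[\nu+\xi]$ for all real $\nu$ of level $l$. By \eqref{eq:shift},
$\tau$ induces $\sigma$ on $\Pl l$ and $T$ on billiard steps in $\BB(\theta)$.

The isometry $\tau$ permutes the walls of $A_l$, and its linear part sends
$\alpha_i$ to a positive multiple of $\alpha_{\tau(i)}$. Outside type
$A^{(2)}_{2n}$ the images of the real roots form a reduced root system. So the
multiple is $1$, and $\tau\in\Sigma$.

In type $A^{(2)}_{2n}$ a nontrivial $\tau$ would exchange the two end nodes,
and $\sigma(l\La_0)$ would lie on the $0$-th wall. By Example \ref{ex:theta}
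there would then be no closed step in $\BB(\theta)$ at $\sigma(l\La_0)$. But
$T(l\La_0,y_0)$ is such a step. So $\tau$ is the identity in this type.

Uniqueness holds because $\sigma(l\La_0)$ determines $\tau(0)$.
\end{proof}

From now on we write $\sigma$ for $\tau$. By Lemma \ref{lem:tau} it acts on
every finite crystal, and hence on steps.

\begin{corollary}\label{cor:KK}
Let $\{B^l\}_{l\ge1}$ be a coherent family of perfect crystals. There is a
Dynkin diagram automorphism $\tau$ which induces the automorphism
$\sigma_\infty$ of $\Pcl^0$ attached to the limit of the family, and which
satisfies $\tau\vphi(b)=\veps(b)$ for all $l$ and all minimal $b\in B^l$.
\end{corollary}

\begin{proof}
Let $\sigma_l\in\Sigma$ belong to $B^l$. The embeddings of $B^l$ into the limit
\cite{KKM} give $\sigma_\infty(\mu'-\mu)=\sigma_l(\mu'-\mu)$ for
$\mu,\mu'\in\Pl l$. Any given element of $\Pcl^0$ is such a difference for all
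large $l$. So $\sigma_l$ equals a fixed $\tau$ for large $l$, and $\tau$
induces $\sigma_\infty$.

For arbitrary $l$, the difference $\sigma_l\mu-\tau\mu$ is then independent of
$\mu\in\Pl l$. Its sum over $\mu$ is zero, so it vanishes.
\end{proof}

\subsection{Computation of $T$}
Put $\rho=\sigma^{-1}T$. This permutation of the steps preserves both ends,
respects concatenation and commutes with $R$. It also preserves $\kappa$.

\begin{lemma}\label{lem:theta}
$\rho$ is the identity on $S_l(\BB(\theta))$.
\end{lemma}

\begin{proof}
A step $(\mu,\pi_\alpha)$ is determined by its ends, so it is fixed. It remains
to treat the closed steps $(\mu,y_i)$, where $\mu_i=\langle h_i,\mu\rangle>0$.
Suppose that $\rho(\mu,y_i)=(\mu,y_j)$ with $j\ne i$. We shall show that
$\mu_j<\mu_i$. Applied along a $\rho$-orbit, this gives a contradiction.

Choose a real root $\beta\in-\alpha_i+\Z\delta$ with
$n=\langle\beta^\vee,\mu\rangle>0$. In $\Pcl\ot\R$ we have
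$s_\beta(\mu+t\alpha_i)=\mu+(n-t)\alpha_i$. So the curve $[\mu+t\alpha_i]$,
$0\le t\le n$, is a closed walk $g=g_1\cdots g_n$ of billiard steps, and it is
its own time reversal. By Theorem \ref{th:sigma} it is fixed by $\rho$. Hence
\begin{equation}\label{eq:loops}
\kappa(y_ig)=\kappa(y_jg).
\end{equation}

The interior of $g$ contributes nothing to either side. The midpoint of $y_k$
contributes $(\mu-\alpha_k/2\,|\,2\alpha_k)=(\theta|\theta)(\mu_k-1)$.

Consider the junction of $y_i$ and $g_1$. The lift of
$y_i\ot\pi_{\alpha_i}=\ft i(\pi_{\alpha_i}\ot\pi_{\alpha_i})$ has no break at
$t=1$. The operators which raise $u_\mu\ot\pi_{\alpha_i}$ to the step $g_1$ act
in the same way on the last factor of $u_\mu\ot y_i\ot\pi_{\alpha_i}$. They
reflect terminal parts of $\hat\eta$ in walls, so they do not change
$(\hat\eta|\hat\eta)$. Thus this junction contributes $0$. By time reversal so
does the junction of $g_n$ and $y_i$. Hence
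$\kappa(y_ig)=(\theta|\theta)(\mu_i-1)$.

The junction of $y_j$ and $g_1$ contributes a positive amount. Otherwise, by
Lemma \ref{lem:kappa} (1), $\alpha_j$ and $\alpha_i$ would be conjugate in
$\Pcl^0$ under the stabilizer of $\mu$. This would give
\[
\alpha_j-\alpha_i\in\R\delta+\sum_{k:\,\mu_k=0}\Z\alpha_k
\]
in $P\ot\R$, which is impossible because $\mu_i,\mu_j,a_i,a_j$ are positive. So
$\kappa(y_jg)>(\theta|\theta)(\mu_j-1)$, and \eqref{eq:loops} gives
$\mu_j<\mu_i$.
\end{proof}

\begin{theorem}\label{th:A2}
Let $C$ be a tensor product of perfect crystals of levels at most $l$. Then
$T=\sigma$ on $S_l(C)$. In other words
\[
R(b_\mu\ot c)=\sigma c\ot b_{\mu+\wt c}
\qquad\text{whenever }\veps(c)\le\mu.
\]
In particular, {\rm(A2)} holds for every set of perfect crystals.
\end{theorem}

\begin{proof}
We may assume that $C$ is perfect, of level $k\le l$. Fix $\mu\in\Pl l$, and
put $\la=(l-k)\La_0$ and $\nu=[\mu-\la]\in\Pl k$. Let $c_0\in C$ be the element
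with $\veps(c_0)=\nu$, and put $\nu'=\vphi(c_0)$. By Lemma \ref{lem:tight} (2)
there is $v'\in\BB(\theta)^{\ot n}$ with $\veps(v')=\vphi(v')=\nu'$. Let $v$ be
its image under the associated automorphism of $C$. Then
$\veps(v)=\vphi(v)=\nu$. Lemma \ref{lem:theta}, applied to $C$ in place of $B$,
gives
\[
R(v^{\ot r}\ot c_0)=c_0\ot v'^{\ot r}\qquad(r\ge1).
\]

We claim that for large $r$ the first factor of $R(v^{\ot r}\ot c)$ is $c_0$
for every $c\in C$. Let $\pb$ be the reference path in $C$ with
$\vphi(\pb(1))=\nu$. By Proposition \ref{prop:paths}, some sequence of
operators $\et i$ takes $\pb\ot c$ to $\pb\ot c_0$, acting only on the last
factor. Let $r$ bound the lengths of these sequences for all $c$. The same
sequence takes $v^{\ot r}\ot c$ to $v^{\ot r}\ot c_0$. Hence $R(v^{\ot r}\ot c)$
is obtained from $c_0\ot v'^{\ot r}$ by at most $r$ operators $\ft i$. The
claim follows from Lemma \ref{lem:shield}.

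Let $g$ be the walk of level $l$ in $\BB(\theta)$ consisting of
$(\la+\nu,v^{\ot r})$ followed by a walk from $\la+\nu$ to $\mu$. The latter
exists by Lemma \ref{lem:tight} (1). By the claim, for every $x\in S_l(C)$
starting at $\mu$, the walk $R(gx)$ begins with the same step
$x_0=(\la+\nu,c_0)$.

Write $R(gx)=x_0g'$. By Lemma \ref{lem:theta}, $\rho$ fixes $g$ and $g'$, so
$R(g\cdot\rho x)=\rho x_0\cdot g'$. As $\rho x$ also starts at $\mu$, this walk
begins with $x_0$. Therefore $R(g\cdot\rho x)=R(gx)$, and $\rho x=x$.
\end{proof}

\section{Tensor product theorem}\label{sec:main}

\subsection{Splitting off one perfect crystal}
Keep the notation of section \ref{sec:T}, and let $C$ be a finite crystal with
$0<\lev C\le l$. By the tensor product rule, $B\ot C$ has level $l$, and its
minimal elements are the elements
\[
\iota(x)=b_\mu\ot c\qquad(x=(\mu,c)\in S_l(C)).
\]
For $x:\mu\to\mu'$ we have $\veps(\iota(x))=\sigma\mu$ and
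$\vphi(\iota(x))=\mu'$. Hence the formula
\begin{equation}\label{eq:bij}
p(j)=\iota(T^{j-1}x_j)
\end{equation}
defines a bijection from the semi-infinite walks $\cdots x_2x_1$ in $S_l(C)$ to
the reference paths $p$ in $B\ot C$. Write
$x_j=(\mu_j,q(j)):\mu_j\to\mu_{j-1}$. Put
\[
\gamma_i=\gamma\circ\sigma^i,\qquad G_j=\gamma_0+\dots+\gamma_{j-1},\qquad
\Phi_j=G_j(\mu_j).
\]
Note that $\Phi_0=0$. The sequence $\Phi_j$ is bounded, since $\gamma$ has mean
zero on orbits.

\begin{lemma}\label{lem:local}
For $j\ge1$,
\[
H_j(p)=H_j(q)+\chi_B+2\chi_C-(\Phi_{j+1}-2\Phi_j+\Phi_{j-1}).
\]
\end{lemma}

\begin{proof}
Write $x=T^{j-1}x_{j+1}=(\mu,c)$, $x'=T^{j-1}x_j=(\mu',c')$ and
$Tx=(\sigma\mu,\tilde c)$. Then
\[
p(j+1)\ot p(j)=b_{\sigma\mu}\ot\tilde c\ot b_{\mu'}\ot c'.
\]
Its energy is a sum over four $R$-matrices. The first turns
$\tilde c\ot b_{\mu'}$ into $b_\mu\ot c$, the next two act trivially on
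$b_{\sigma\mu}\ot b_\mu$ and $c\ot c'$, and the last undoes the first. The
first and the last have the same energy. So
\[
H_j(p)=2\chi(x)+\chi(\bb_\mu)+H(x\ot x').
\]
By Lemma \ref{lem:gamma} and repeated use of \eqref{eq:YB},
\begin{align*}
\chi(x)&=\chi_C+\gamma_{j-1}(\mu_j)-\gamma_{j-1}(\mu_{j+1}),\\
\chi(\bb_\mu)&=\chi_B+\gamma_{j-1}(\mu_{j+1})-\gamma_j(\mu_{j+1}),\\
H(x\ot x')&=H_j(q)-G_{j-1}(\mu_{j+1})+2G_{j-1}(\mu_j)-G_{j-1}(\mu_{j-1}).
\end{align*}
Substituting these gives the lemma.
\end{proof}

\begin{theorem}\label{th:red}
Let $B$ be perfect of level $l$, and let $C$ be a finite crystal of level $k$
with $0<k\le l$. Let $\qb$ be a reference path in $C$ and $\la\in\Pl{l-k}$.
Define a reference path in $B\ot C$ by
\[
\pb(j)=\iota\bigl(T^{j-1}(\la+\veps(\qb(j)),\qb(j))\bigr).
\]
Then $\PP(\pb,B\ot C)\simeq B(\la)\ot\PP(\qb,C)$ as $P$-weighted crystals.
\end{theorem}

\begin{proof}
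By Proposition \ref{prop:paths}, both sides are direct sums of highest weight
crystals. It suffices to match their highest weight elements, preserving
$P$-weights.

The highest weight elements on the right are the $u_\la\ot q$ such that
$x_j=(\la+\wt q[j],q(j))$ is a step for all $j$. They correspond to the
semi-infinite walks which eventually agree with the walk
$(\la+\veps(\qb(j)),\qb(j))$. Under \eqref{eq:bij} these walks correspond to
the reference paths $p\in\PP(\pb,B\ot C)$, which are the highest weight
elements on the left. The classical weights agree, since
$\wt p=\vphi(p(1))=\mu_0=\la+\wt q$.

Let $D_j$ be the difference between the values of $\Phi_j$ for $q$ and for
$\qb$. It vanishes for $j=0$ and for large $j$. By Lemma \ref{lem:local},
\[
E(q)-E(p)=\sum_{j\ge1}j\,(D_{j+1}-2D_j+D_{j-1})=D_0=0.\qedhere
\]
\end{proof}

\subsection{Main theorem}
Let $B_1,\dots,B_m$ be perfect crystals of levels $l_1\ge\dots\ge l_m$, and put
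$l_{m+1}=0$. Let $\sigma_i\in\Sigma$ be the associated automorphism of $B_i$
given by Theorem \ref{th:sigma}. For $\la_i\in\Pl{l_i-l_{i+1}}$ define, as in
\cite{OSS},
\[
\pb^{(\la_1,\dots,\la_m)}(j)=p_j^{(1)}\ot\cdots\ot p_j^{(m)},
\]
where $p_j^{(i)}$ is the minimal element of $B_i$ with
\begin{equation}\label{eq:ref}
\veps(p_j^{(i)})=\sigma_1^{j-1}\cdots\sigma_{i-1}^{j-1}
\sum_{k=i}^m\sigma_i^j\cdots\sigma_k^j\la_k.
\end{equation}

\begin{theorem}\label{th:main}
Let $\geh$ be any affine Lie algebra, and let $B_1,\dots,B_m$ be any perfect
crystals of levels $l_1\ge\dots\ge l_m$. For all $\la_i\in\Pl{l_i-l_{i+1}}$,
the sequence $\pb^{(\la_1,\dots,\la_m)}$ is a reference path, and
\[
\PP(\pb^{(\la_1,\dots,\la_m)},B_1\ot\cdots\ot B_m)\simeq
B(\la_1)\ot\cdots\ot B(\la_m)
\]
as $P$-weighted crystals.
\end{theorem}

\begin{proof}
For $m=1$, perfectness shows that $\pb^{(\la_1)}$ is the only reference path in
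its set of paths. So the theorem follows from Proposition \ref{prop:paths}.

For $m>1$ apply Theorem \ref{th:red} with $B=B_1$, $C=B_2\ot\cdots\ot B_m$,
$\la=\la_1$ and $\qb=\pb^{(\la_2,\dots,\la_m)}$. By induction $\qb$ is a
reference path and $\PP(\qb,C)\simeq B(\la_2)\ot\cdots\ot B(\la_m)$. Since
$\qb(j)$ is minimal, $\veps(\qb(j))$ is the value of $\veps$ on its first
factor. Thus
\[
\mu_j=\la_1+\veps(\qb(j))=\la_1+\sum_{k=2}^m\sigma_2^j\cdots\sigma_k^j\la_k.
\]
By Theorem \ref{th:A2}, the reference path of Theorem \ref{th:red} is
\[
\pb(j)=b_{\sigma_1^{j-1}\mu_j}\ot\sigma_1^{j-1}\qb(j).
\]
Its first factor has $\veps=\sigma_1^j\mu_j$. Comparison with \eqref{eq:ref}
gives $\pb=\pb^{(\la_1,\dots,\la_m)}$.
\end{proof}

\subsection{Other reference paths}
Put $\mathcal B=B_1\ot\cdots\ot B_m$ and $l=l_1$. We call the paths
$\pb^{(\la_1,\dots,\la_m)}$ \emph{ground states}. They are periodic and finite
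in number. Fix a ground state $\gb$. By Theorem \ref{th:main}, $E\ge0$ on
$\PP(\gb,\mathcal B)$, and $E$ takes each value finitely many times. Moreover
there is a constant $K$ with
\begin{equation}\label{eq:norm}
E(p)\ge\frac{a_0}{2l}\,|\wt p-l\La_0|^2-K
\qquad(p\in\PP(\gb,\mathcal B)).
\end{equation}
Indeed, each weight $\La$ of $B(\la_1)\ot\cdots\ot B(\la_m)$ satisfies
$(\La|\La)\le(\sum\la_i|\sum\la_i)$ by \cite[Proposition 11.4]{Kac}.

For any sequence $p$ in $\mathcal B$ put
\[
p_L=\gb[L]\ot p(L)\ot\cdots\ot p(1)\in\PP(\gb,\mathcal B).
\]
If $p$ is periodic, let $\bar H(p)$ be the mean of $H_j(p)$ over a period.

\begin{lemma}\label{lem:mean}
Every periodic sequence $p$ in $\mathcal B$ satisfies
$\bar H(p)\ge\bar H(\gb)$, with equality if and only if $p$ is a ground state.
\end{lemma}

\begin{proof}
We have $0\le E(p_L)=\frac12L^2(\bar H(p)-\bar H(\gb))+O(L)$. This gives the
inequality, and shows that all ground states have the same mean energy.

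Suppose that equality holds, so that $E(p_L)=O(L)$. Let $n$ be a period and
$v=p(n)\ot\cdots\ot p(1)$. By \eqref{eq:norm}, $\wt v=0$. So
$\veps(v)=\vphi(v)=\nu$ for some $\nu$ of level $k\ge l$. We first show that
$k=l$.

The sequences that eventually agree with $p=\cdots\ot v\ot v$ form a
$P$-weighted crystal, defined as in section \ref{sec:paths}. In it $p$ is a
highest weight element of weight $\nu$. Let $E'$ be its energy, formed with
$H_j(p)$ in place of $H_j(\pb)$.

Fix $0\ne\beta\in\Gamma_1$. The translation $t_{N\beta}\in W$ has length
$O(N)$. Apply the corresponding simple reflections of the crystal to $p$. By
Lemma \ref{lem:shield}, the result $p'$ satisfies $p'(j)=p(j)$ for $j\ge L$,
where $L=O(N)$. Its $P$-weight is $t_{N\beta}\nu$, so by \cite[(6.5.2)]{Kac}
\[
\wt p'=\nu+kN\beta,\qquad E'(p')=\tfrac12a_0kN^2|\beta|^2+O(N).
\]
Now $E(p'_L)=E'(p')+E(p_L)=E'(p')+O(N)$ and $\wt p'_L=kN\beta+O(1)$. Inserting
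these in \eqref{eq:norm} and letting $N\to\infty$ gives $k\ge k^2/l$. Hence
$k=l$, and the tensor product rule shows that $p$ is a reference path.

If $m=1$ we are done. Otherwise put $C=B_2\ot\cdots\ot B_m$, and write $p$ in
the form \eqref{eq:bij}. The walk $x_j=(\mu_j,q(j))$ is periodic, and Lemma
\ref{lem:local} gives $\bar H(p)=\bar H(q)+\chi_{B_1}+2\chi_C$. The same
formula relates $\gb$ to a ground state of $C$. By induction on $m$, therefore,
$q=\pb^{(\la_2,\dots,\la_m)}$ for some $\la_2,\dots,\la_m$. The weight
$\la_1=\mu_j-\veps(q(j))$ is dominant and independent of $j$. So
$p=\pb^{(\la_1,\dots,\la_m)}$ by the proof of Theorem \ref{th:main}.
\end{proof}

\begin{theorem}\label{th:converse}
For a reference path $\pb$ in $B_1\ot\cdots\ot B_m$ the following are
equivalent.
\begin{itemize}
\item[(1)] $\pb$ eventually agrees with some $\pb^{(\la_1,\dots,\la_m)}$.
\item[(2)] $\PP(\pb,B_1\ot\cdots\ot B_m)$ is isomorphic, as a $P$-weighted
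crystal, to a finite tensor product of highest weight crystals.
\item[(3)] $E$ is bounded below on $\PP(\pb,B_1\ot\cdots\ot B_m)$.
\end{itemize}
\end{theorem}

\begin{proof}
Changing finitely many letters of a reference path shifts all $P$-weights by a
fixed multiple of $\delta$. So (1) implies (2) by Theorem \ref{th:main}.
Clearly (2) implies (3).

Assume (3). For a ground state $\gb$ put
$\gb^L=\pb[L]\ot\gb(L)\ot\cdots\ot\gb(1)\in\PP(\pb,\mathcal B)$. The sum
$E(\pb_L)+E(\gb^L)$ is $O(L)$, and it is zero if $\pb(L)=\gb(L)$. Hence
$E(\pb_L)\le O(L)$.

Suppose that for large $j$ the letter $\pb(j)$ occurs in no ground state. By
Lemma \ref{lem:mean} there is $\epsilon>0$ such that every cycle of distinct
such letters has mean energy at least $\bar H(\gb)+\epsilon$. Removing cycles
from a segment of $\pb$ one at a time, we get
\[
\sum_{j=i}^{L-1}(H_j(\pb)-\bar H(\gb))\ge\epsilon(L-i)-K'
\]
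with $K'$ constant. Summing over $i$ gives
$E(\pb_L)\ge\frac12\epsilon L^2-O(L)$, a contradiction.

So infinitely many letters of $\pb$ occur in ground states. By Lemma
\ref{lem:mean}, a shift of a ground state is a ground state. We can therefore
choose $\gb$ with $\pb(L)=\gb(L)$ for infinitely many $L$. For these $L$ the
energies $E(\pb_L)=-E(\gb^L)$ are bounded above. Hence infinitely many of the
paths $\pb_L$ coincide, and their common value is $\pb$. This proves (1).
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:paths}}\label{app}

Parts (1) and (2) follow \cite{KMN,HKKOT}. The proof of (3) in those papers
needs rank greater than $2$. For perfect crystals with a global basis this
restriction was removed in \cite[Appendix A]{KMPY} by means of vertex
operators. We use Littelmann paths instead.

\subsection{Parts (1) and (2)}
A path $p$ is a highest weight element if and only if $\veps(p(j))\le\wt p[j]$
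for all $j$. The right hand side has level $\lev C$, so each inequality is then
an equality. This gives (1).

For (2), the operators $\et i$ change only finitely many letters of $p$,
because $p[L]$ is a highest weight element for large $L$. In an infinite
sequence of them, let $j$ be the largest position that is changed infinitely
often. From some point on, $p(j+1)$ is constant. After that, each $\et0$ acting
at position $j$ lowers $H_j$ by one, and no operator raises it. So $\et0$ acts
there only finitely often. The other $\et i$ cannot act infinitely often on an
element of the finite set $C$, since they raise its weight. This is a
contradiction.

\subsection{Part (3)}
Say that two elements of crystals are \emph{$r$-equivalent} if, among the words
of length at most $r$ in the Kashiwara operators, the same ones give $0$ and
the same pairs give equal results. Elements that are $r$-equivalent for all $r$
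have isomorphic components.

\begin{lemma}\label{lem:comp}
If $x=(\mu,c):\mu\to\mu'$ is a step of positive level in a finite crystal $C$,
then the component of $u_\mu\ot c$ in $B(\mu)\ot C$ is isomorphic to $B(\mu')$.
\end{lemma}

\begin{proof}
Fix $r$. By Lemma \ref{lem:tight} (2) choose $v$ with
$\veps(v)=\vphi(v)=\mu'$. Let $g_0$ be the walk $(\mu',v^{\ot r})$ followed by
$g(\mu',\mu-\mu')$. We regard it as one step in a tensor product $D$ of
crystals $\BB(\zeta)$.

The rule $R(g_nx_n)=x_{n+1}g_{n+1}$ permutes the finite set of closed walks in
$D\ot C$. Start from $g_0$ and $x_0=x$, and let $N$ be the period. Then
\[
R(g_{N-1}\cdots g_1g_0\cdot x)=x\cdot g_0g_{N-1}\cdots g_1.
\]
Write this as $R(y\ot c)=c\ot y'$ with $y,y'\in D^{\ot N}$. The walk $y$ is
closed at $\mu$. By (L2), the component of $u_\mu\ot c$ is isomorphic to that
of $u_\mu\ot y\ot c$, and hence to that of $(u_\mu\ot c)\ot y'$.

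Now $u_\mu\ot c$ is a highest weight element of weight $\mu'$, and $y'$ begins
with $v^{\ot r}$. By Lemma \ref{lem:shield}, $(u_\mu\ot c)\ot y'$ is
$r$-equivalent to $u_{\mu'}\ot y'$. By (L2) the latter is $r$-equivalent to
$u_{\mu'}$. Since $r$ is arbitrary, the lemma follows.
\end{proof}

Let $p\in\PP(\pb,C)$ be a highest weight element. By (1) and Lemma
\ref{lem:shield}, it is $r$-equivalent to
$u_{\veps(p(r))}\ot p(r)\ot\cdots\ot p(1)$. By Lemma \ref{lem:comp} for
$C^{\ot r}$, it is therefore $r$-equivalent to $u_{\vphi(p(1))}$, for every
$r$. So its component is a highest weight crystal, and its $P$-weights are
determined by that of $p$. By (2) every component contains a highest weight
element. This proves (3).

\end{document}
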